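\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}

\title[Monodromy of autonomous first order equations]{Independent monodromy for autonomous first order differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Noordman, van der Put and Top proved that distinct non-constant solutions of a new autonomous first order equation of general type are algebraically independent. We strengthen this, over the complex numbers, to independence under analytic continuation. For arbitrary autonomous first order equations, a single loop carries pairwise algebraically independent solutions to any pairwise independent choice of their branches. If the periods are dense, the curve traced out by such solutions is dense in the classical topology. If the forms are also holomorphic, the curve is equidistributed along Brownian motion.
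\end{abstract}

\maketitle

\section{Introduction and summary}

For a linear differential equation over $\CC(z)$ with regular singularities, the algebraic relations between solutions are governed by analytic continuation. This is Schlesinger's theorem: the monodromy group is Zariski dense in the differential Galois group, see \cite{vdPS}.

Now consider a non-linear autonomous equation $P(u,u')=0$. It amounts to a pair $(X,\omega)$ of a curve and a rational 1-form, and its non-constant solutions are the local inverses of the abelian integral $\int\omega$. In the terminology of \cite{NPT}, the equation is \emph{of general type} if $\omega$ is not a pull back of an invariant form on $\GG_a$, $\GG_m$ or an elliptic curve. It is \emph{new} if $\omega$ is not a pull back under any morphism of degree $\geq2$. Extending work of Rosenlicht \cite{Ro} and of Hrushovski and Itai \cite{HI}, Noordman, van der Put and Top proved that distinct non-constant solutions of a new equation of general type are algebraically independent \cite[Theorem 2.1]{NPT}.

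Algebraic independence has since been studied for wider classes of equations. Freitag, Jaoui and Moosa \cite{FJM} showed, for an autonomous equation of any order, that if any two distinct non-constant solutions are independent, then so are any number. First order equations over an arbitrary differential field are treated in \cite{KRS,KS,FLLN}. The last of these papers derives the counterpart of the theorem of \cite{NPT} from a finiteness theorem of Hrushovski. All these results concern polynomial relations. In our setting they say that $z\mapsto(u_1(z),\dots,u_n(z))$ has Zariski dense image in $X^n$. They do not say which points this curve passes through or comes close to.

The present paper answers that question by determining the joint monodromy of the solutions, for all autonomous first order equations. The only constraints on simultaneous continuation come from algebraic relations between two solutions. For a new equation of general type this means that \emph{$n$ distinct solutions can be continued along one loop to any $n$ distinct branches of them}. The theorem of \cite{NPT} follows, with a proof that uses neither Jacobians nor model theory.

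\medskip
\noindent\emph{Example}: $(u')^2=u^5+1$ corresponds to the holomorphic form $\dd x/y$ on the curve $X\colon y^2=x^5+1$ of genus $2$. The periods are stable under multiplication by $e^{2\pi i/5}$, so they are dense in $\CC$. Hence the equation is new and of general type. By our results, any $n$ distinct non-constant solutions trace out a dense and equidistributed curve in $X^n$. In particular they satisfy no relation $F(z,u_1,\dots,u_n)=0$ with $F\neq0$ entire.

\medskip
The branch points of a solution are in general dense in the $z$-plane. We use Khovanskii's closed monodromy group \cite{Kh}, which is designed for this situation. The key observation is that a turn around one branch point moves only boundedly many solutions.

For inverses of certain entire and meromorphic functions, finitary local monodromy was used in \cite{KMZ,Ze} to compute monodromy groups. For two solutions and holomorphic forms, our theorem is close to Simpson's Lefschetz theorem \cite{Si}, which gives connectedness of the fibres of $\int(\omega_1-\omega_2)$ on a covering of $X_1\times X_2$. For a holomorphic form with dense periods, Arana-Herrera, Chaika and Forni \cite{ACF} proved that the straight line flow is weakly mixing in almost every direction. This gives equidistribution in $X^n$ for \emph{almost all} initial values. Our results use complex time, and hold for \emph{all} initial values that are not excluded by an algebraic relation.

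Section 2 contains the results, and deduces the main theorem from the statements proved in Sections 3, 4 and 5. Closures and invariant measures are treated in Section 6, and equidistribution in Section 7.

\section{Main results and arguments}

An \emph{equation} is a pair $(X,\omega)$, where $X$ is a smooth irreducible projective curve over $\CC$ and $\omega\ne0$ is a rational 1-form. We write $S$ for the complement of the poles of $\omega$, $Z$ for the set of its zeros, and $S^*=S\setminus Z$. The group of integrals of $\omega$ along closed paths in $S$ is the \emph{period group} $\Lambda\subseteq\CC$. An equation that is not of general type is called \emph{special}.

A \emph{solution} is a holomorphic map $u$ from a disc to $X$ with $u^*\omega=\dd z$, so constant solutions are excluded. Comparing orders shows that $u$ takes values in $S^*$. Every $a\in S^*$ is the value at $0$ of a unique germ of a solution, denoted $u_a$. A \emph{branch} of $u$ is a germ obtained from $u$ by analytic continuation.

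Solutions $u_i$ of equations $(X_i,\omega_i)$ are algebraically independent over a field if the functions $f_i\circ u_i$ are, for non-constant $f_i\in\CC(X_i)$. We call two solutions \emph{dependent} or \emph{independent} if they are algebraically so over $\CC$. Dependence is an equivalence relation, and it is preserved by simultaneous continuation. \emph{The main result} is:

\begin{theorem}\label{main}
Let $u_1,\dots,u_n$ be pairwise independent germs at $0$ of solutions of equations $(X_1,\omega_1),\dots,(X_n,\omega_n)$. Let $v_i$ be a branch of $u_i$ at $0$. There is a loop along which every $u_i$ continues to $v_i$ if and only if $v_1,\dots,v_n$ are pairwise independent.

If all the equations are of general type and $A\subset\CC\setminus\{0\}$ is finite, then this loop can be chosen null-homotopic in $\CC\setminus A$.
\end{theorem}

\begin{remark}
(1) A solution of an equation of general type has infinitely many branches (Lemma \ref{infinite}). If the equation is also new, then two solutions are independent as soon as they are distinct (Proposition \ref{new}). Thus the monodromy group of one solution is dense in the infinite symmetric group on its branches.

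(2) The theorem describes the continuations of an arbitrary tuple of solutions. Indeed, mutually dependent solutions parametrize an algebraic curve in a product of the $X_i$. Together they form one solution of one equation on the normalization of that curve.
\end{remark}

\begin{corollary}\label{algebraic}
Pairwise independent solutions of equations of general type, defined on a disc $U$, are algebraically independent over the field of all meromorphic functions on $U$ that continue meromorphically along every path avoiding some finite set.
\end{corollary}

\begin{remark}
The corollary and Proposition \ref{new} give back \cite[Theorems 2.1 and 2.1b]{NPT} over any algebraically closed field of characteristic zero. A counterexample would define a proper subvariety of $\prod X_i$ tangent to the vector field of the system. It descends to an algebraically closed subfield that embeds in $\CC$, and the hypotheses survive base change by \cite[Proposition 4.2]{NPT}. The integral curve through a general complex point of the subvariety then contradicts the corollary.
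\end{remark}

The next two results concern relations that are not algebraic.

\begin{theorem}\label{closure}
Let $u_1,\dots,u_n$ be pairwise independent solutions with $u_i(0)=a_i$, and assume that no period group $\Lambda_i$ is discrete. The closure in $\CC\times S_1\times\dots\times S_n$ of the graph of all continuations of $(u_1,\dots,u_n)$ is
\[
\Big\{(z,x_1,\dots,x_n)\ \Big|\ \int_{a_i}^{x_i}\omega_i\in z+\overline{\Lambda_i}\ \text{ for all } i\Big\}.
\]
In particular, no non-zero holomorphic function on $\CC\times\prod S_i$ vanishes on the graph. If all $\Lambda_i$ are dense, then the graph is dense.
\end{theorem}

\begin{theorem}\label{equi}
Assume in addition that every $\omega_i$ is holomorphic and has dense periods. Let $\mu$ be the product of the area measures $|\omega_i|^2$, normalized to mass one. Continue the $u_i$ along a planar Brownian motion $B_t$ started at $0$. Then, for every continuous function $f$ on $\prod X_i$,
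\[
\frac1T\int_0^T f\big(u_1(B_t),\dots,u_n(B_t)\big)\,\dd t\longrightarrow\int f\,\dd\mu
\]
in probability as $T\to\infty$.
\end{theorem}

Density of the periods cannot be dropped here. For two solutions of one equation, $\int_{u_1}^{u_2}\omega$ is constant modulo $\overline\Lambda$.

\medskip
\noindent\emph{Translating continuation into group theory.}
For $a\in S^*$, let $\Sigma_a$ be the countable set of integrals of $\omega$ along paths in $S$ from $a$ to $Z$. By Lemma \ref{lift}, the germ $u_a$ continues along every path that avoids $\Sigma_a$. We shall often use the following standard fact. A path along which finitely many germs continue can be perturbed, without changing the result, so that it avoids any countable set not containing its end points.

Take finitely many equations of general type. Let $S$, $S^*$, $Z$ now denote the disjoint unions of the corresponding sets, and put
\[
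s=\sum_{p\in Z}(1+\ord_p\omega).
\]
Take finitely many germs $u_a$ of solutions, and a countable set $\Sigma$ containing their sets $\Sigma_a$. After an arbitrarily small shift of the origin we may assume:
\begin{equation}\label{general}
0\notin\Sigma,\ \text{ and no line through $0$ contains two points of $\Sigma$.}
\end{equation}
Let $\Omega\subset S^*$ be the set of values at $0$ of all branches of the given germs. We identify $b\in\Omega$ with $u_b$. The group $\Pi=\pi_1(\CC\setminus\Sigma,0)$ acts on $\Omega$ from the right. Let $M$ be the closure of its image in the symmetric group of $\Omega$, for the topology of pointwise convergence. Every element of $M$ agrees with a loop on any given finite subset of $\Omega$.

Write $M_a$ for the stabilizer of $a$, and $a\approx b$ if the orbit $bM_a$ is finite. A permutation is \emph{finitary} if it moves only finitely many points. We shall prove the following.
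\begin{itemize}
\item[(a)] All orbits of $M$ are infinite (Lemma \ref{infinite}). There are elements $\tau_c\in M$, for $c\in\Sigma$, that move at most $s$ points each and generate a group $N$ with the same orbits as $M$. Each $\tau_c$ is a limit of loops that turn once around $c$ on shrinking circles (Proposition \ref{local}).
\item[(b)] Because of (a), $\approx$ is an equivalence relation whose classes have at most $s$ elements. Let $N'$ be a normal subgroup of $M$ that consists of finitary permutations and has no orbit inside a class. Then $N'$ carries any tuple of pairwise inequivalent points to any other such tuple whose entries lie in the same respective $M$-orbits (Theorem \ref{groups}).
\item[(c)] $a\approx b$ if and only if $u_a$ and $u_b$ are dependent (Proposition \ref{dependence}).
\item[(d)] Solutions of special equations have finitely many branches. The first assertion of Theorem \ref{main} holds if all the equations are special (Proposition \ref{special}).
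\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
The condition on the $v_i$ is necessary, because continuation along the reversed loop preserves algebraic relations.

For the converse, form $\Omega$ from those $u_i$ that belong to equations of general type. Let $\Sigma$ contain the sets $\Sigma_a$ of all the $u_i$, and also $A$. A small shift of the origin does not affect the statement, so we assume \eqref{general}.

By (d), a first loop carries the special $u_i$ to the corresponding $v_i$. It carries the others to pairwise independent branches. So we may assume $u_i=v_i$ for the special equations. The loops fixing all branches of the special solutions form a normal subgroup of finite index in $\Pi$. The closure $M'$ of its image is normal of finite index in $M$. Let $N'$ be the group of finitary elements of $M'$. It contains a subgroup of finite index of $N$, so its orbits are infinite. By (b) and (c), some element of $N'$ carries each remaining $u_i$ to $v_i$. Any loop in the subgroup that agrees with this element on the $u_i$ has the required property.

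For the last assertion, let $M'$ be the closure of the image of the loops that are null-homotopic in $\CC\setminus A$. It is normal in $M$ and contains $\tau_c$ for all $c\notin A$. Hence it contains the normal subgroup $N'$ of $M$ generated by these $\tau_c$. Suppose that $aN'$ lies in a class. By normality, $N'$ preserves every class that meets $aM$. Some point of the infinite set $aM$ is fixed by the finitely many $\tau_c$ with $c\in A$. The class of that point is then preserved by $N$. This is impossible, since the class is finite and the orbits of $N$ are infinite. So (b) applies to $N'$, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Corollary \ref{algebraic}]
Suppose $P(f_1\circ u_1,\dots,f_n\circ u_n)=0$, where the coefficients of the polynomial $P$ continue along all paths avoiding a finite set $A$. Choose the origin in $U\setminus A$ so that \eqref{general} holds. By (a), (b) and (c), we can choose an infinite set $I_i$ of branches of each $u_i$ such that all the chosen branches are pairwise independent. Loops that are null-homotopic in $\CC\setminus A$ fix the coefficients of $P$. By Theorem \ref{main}, $P$ therefore vanishes on the product of the infinite sets $\{f_i\circ v\mid v\in I_i\}$ of meromorphic germs. Hence $P=0$.
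\end{proof}

\begin{remark}
Theorem \ref{main} is false as stated for non-autonomous equations. The non-constant solutions of $zu'=\sqrt2\,(u^3-u^2)$ satisfy $(1-1/u)e^{1/u}=cz^{\sqrt2}$ with $c\neq0$. A loop that fixes one solution has winding number zero around $0$, and this restricts its effect on all the others. We do not know whether a version holds for non-autonomous equations when only movable branch points are encircled. Nor do we know whether the convergence in Theorem \ref{equi} is almost sure.
\end{remark}

\section{Local monodromy}

A \emph{lift} of a path $\gamma$ in $\CC$ is a path $x$ in $S$ such that the integral of $\omega$ along $x|_{[0,t]}$ is $\gamma(t)-\gamma(0)$ for all $t$. Continuing $u_a$ along a path from $0$ is the same as lifting that path from $a$ inside $S^*$. If the lift stays in $S^*$, we denote its end point by $a\gamma$. Near a zero $p$ there is a coordinate $w$ with $\omega=\dd(w^m)$, where $m=1+\ord_p\omega$.

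\begin{lemma}\label{lift}
Let $a\in S^*$. Every path has a unique lift from $a$, up to and including the first time at which the lift meets $Z$. In particular $u_a$ continues along every path from $0$ that avoids $\Sigma_a$. The values at $z$ of the branches of $u_a$ form the set
\begin{equation}\label{fibre}
\Big\{x\in S^*\ \Big|\ \int_a^x\omega\in z+\Lambda\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
The metric $|\omega|$ on $S$ is complete, since the poles are at infinite distance. Choose $\varepsilon>0$ such that the ball of radius $3\varepsilon$ around each zero lies in a chart $w$ as above. If $x$ has distance at least $2\varepsilon$ from $Z$, then $u_x$ is holomorphic on $|z|<2\varepsilon$, by completeness. Otherwise we use the chart. In both cases the first claim holds for paths of diameter less than $\varepsilon$. The general case follows by subdivision.

Values of branches clearly lie in \eqref{fibre}. Conversely, a point of \eqref{fibre} can be joined to $a$ by a path in $S^*$ with integral exactly $z$. That path is the lift of a path from $0$ to $z$.
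\end{proof}

We need the following consequence of the great Picard theorem. A holomorphic map from a finitely punctured compact Riemann surface to a compact Riemann surface extends over the punctures if all but countably many of its fibres are finite. To see this, compose it with a non-constant meromorphic function on the target.

\begin{lemma}\label{infinite}
If $(X,\omega)$ is of general type and $0\notin\Sigma_a$, then $u_a$ has infinitely many branches at $0$.
\end{lemma}

\begin{proof}
Suppose that there are finitely many. Then $\Lambda$ is discrete, since the points $u_a(\lambda)$ with $\lambda\in\Lambda$ small belong to \eqref{fibre} for $z=0$. Continuation gives bijections between the sets \eqref{fibre} for all $z\notin\Sigma_a$. So the holomorphic map $S\to\CC/\Lambda$, $x\mapsto\int_a^x\omega$, has finite fibres outside a countable set. It therefore extends to a morphism from $X$ to the completion of $\CC/\Lambda$. The latter group is $\GG_a$, $\GG_m$ or an elliptic curve, and $\omega$ is the pull back of $\dd z$. This is a contradiction.
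\end{proof}

We return to the setting of \eqref{general}. For $c\in\Sigma$, let $\ell_{c,\varepsilon}$ be the loop that follows $[0,c]$ up to distance $\varepsilon$ from $c$, turns once around $c$ on a circle, and comes back. It avoids $\Sigma$ for all but countably many small $\varepsilon$.

\begin{proposition}\label{local}
As $\varepsilon\to0$, the action of $\ell_{c,\varepsilon}$ on $\Omega$ converges pointwise to a permutation $\tau_c\in M$ that moves at most $s$ points. The group $N$ generated by the $\tau_c$ has the same orbits as $M$.
\end{proposition}

\begin{proof}
Lift $[0,c]$ from $a\in\Omega$. The lift can meet $Z$ only at its end point. If it ends in $S^*$, then the continuation of $u_a$ is holomorphic near $c$, and $a\ell_{c,\varepsilon}=a$ for small $\varepsilon$.

Suppose that it ends at $p\in Z$, where $\omega=\dd(w^m)$. The segment $[c,0]$ has $m$ lifts from $p$, one for each determination of $(z-c)^{1/m}$. They meet no further zero, by \eqref{general}. Their end points are $m$ distinct points of $\Omega$, by \eqref{fibre} and uniqueness of lifts. These are exactly the points from which the lift of $[0,c]$ ends at $p$. For small $\varepsilon$ the loop $\ell_{c,\varepsilon}$ permutes them cyclically, in a way that does not depend on $\varepsilon$. So $\tau_c$ exists and has at most one cycle for each $p\in Z$, of length $1+\ord_p\omega$. This proves the first claim.

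Let $\gamma\colon[0,1]\to\CC\setminus\Sigma$ be a loop at $0$, and let $x$ be its lift from $a\in\Omega$. Let $E_t\subset\Omega$ be the set of end points of all lifts of the segment $[\gamma(t),0]$ that start at $x(t)$. This segment contains at most one point of $\Sigma$. There are two cases.

(i) The lift avoids $Z$. Then $E_t$ is one point, and the solution is holomorphic on a convex neighbourhood of the segment. Hence $E_{t'}=E_t$ for $t'$ near $t$.

(ii) The lift reaches a zero $p$ above a point $c\in\Sigma$. Then $E_t$ is the cycle of $\tau_c$ that belongs to $p$. Let $\varphi$ be the inverse of the chart $w$. It continues along the $2m$ radii in the $w$-plane that $z=c+w^m$ maps into the segment, since these give lifts meeting no other zero. So, for a thin convex neighbourhood $U$ of the segment, $\varphi$ is a local isomorphism from $\{w\mid c+w^m\in U\}$ to $S$, with $\varphi^*\omega=\dd(w^m)$. For $t'$ near $t$, every lift of $[\gamma(t'),0]$ from $x(t')$ factors through $\varphi$. Hence $E_{t'}\subseteq\{\varphi(w)\mid c+w^m=0\}=E_t$.

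In both cases $E_t$ is non-empty and lies in a single orbit of $N$. This orbit is locally constant in $t$, hence constant. Since $E_0=\{a\}$ and $E_1=\{a\gamma\}$, we get $a\gamma\in aN$.
\end{proof}

\section{A theorem on permutation groups}

The model for this section is the theorem of Jordan and Wielandt that an infinite primitive group with a non-trivial finitary element contains the alternating group, see \cite{DM,PN}. We need a version for several orbits and for imprimitive groups, and we prove it directly.

We use B.\,H.~Neumann's lemma \cite{BN}: a group is not the union of finitely many cosets of subgroups of infinite index. It implies the following \emph{separation lemma} of P.\,M.~Neumann \cite{PN}. If $P$ and $Q$ are finite sets and every point of $P$ has an infinite orbit under a group $H$, then $Ph\cap Q=\emptyset$ for some $h\in H$.

\begin{theorem}\label{groups}
Let $M$ be a group of permutations of a set $\Omega$, all of whose orbits are infinite. Let $T\subseteq M$ be a set of elements that move at most $s$ points each. Assume that $N=\langle T\rangle$ has the same orbits as $M$. Write $a\approx b$ if $bM_a$ is finite.
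\begin{enumerate}
\item The relation $\approx$ is an $M$-invariant equivalence relation, and its classes have at most $s$ elements.
\item Let $N'$ be a normal subgroup of $M$ that consists of finitary permutations and has no orbit inside a class. Let $(a_1,\dots,a_n)$ and $(b_1,\dots,b_n)$ be tuples of pairwise inequivalent points, with $b_i\in a_iM$. Then there is $g\in N'$ with $a_ig=b_i$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The relation says that $M_a\cap M_b$ has finite index in $M_a$. So it is reflexive, transitive and invariant.

For symmetry, suppose $|bM_a|=k<\infty$. For $y\in bM$ put $R_y=\{x\mid(x,y)\in(a,b)M\}$. Every point of $aM$ lies in exactly $k$ of these sets. We have $R_{yg}=R_yg$, and $bM=bN$ with $N$ finitary. Hence any two of the sets $R_y$ differ by a finite set. If $R_b=aM_b$ were infinite, then $k+1$ of the sets would have a common point. So $b\approx a$.

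Suppose that the class of $a$ has more than $s$ elements. Each element of $T$ fixes a point of this class, and hence preserves it. So the class contains $O=aN=aM$. Choose $F\subset O$ with $s+1$ elements. Consider the graph on $O$ whose edges are the $M$-translates of the two-element subsets of $F$. It is locally finite, because all points of $O$ are equivalent. It is connected, because each element of $T$ fixes a point of $F$ and so preserves the component containing $F$.

For each neighbour $y$ of $a$ choose $g_y\in N$ with $ag_y=y$. Some $w\in O\setminus\{a\}$ is fixed by all these finitely many finitary permutations. Then every neighbour of $a$ has the same distance to $w$ as $a$ itself. This is absurd.

(2) The orbit $aN'$ contains a point $b\not\approx a$. It is stable under $M_a$ by normality, so it is infinite. The group $M$ permutes the orbits of $N'$, and each element of $T$ fixes a point of $aN'$. Hence $aN'$ is stable under $N$, and $aN'=aM$.

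For a finite set $P\subset\Omega$, let $M_P$ be its pointwise stabilizer.

\emph{Step 1. If $a$ is equivalent to no point of $P$, then $aM_P$ is infinite.} Choose $\sigma\in N$ such that $b=a\sigma$ is not equivalent to $a$. Let $P'$ be the set of points that are moved by $\sigma$ and not equivalent to $a$. It is finite and contains $b$. Given a finite set $Q$, the separation lemma yields $h\in M_a$ with $P'h\cap(P\cup Q)=\emptyset$. The other points moved by $\sigma$ are sent by $h$ into the class of $a$, which misses $P$. Thus $h^{-1}\sigma h$ lies in $M_P$. It sends $a$ to $bh\notin Q$.

\emph{Step 2. If $b\in aM$ and neither $a$ nor $b$ is equivalent to a point of $P$, then $ag=b$ for some $g\in N'\cap M_P$.} Choose $\sigma\in N'$ with $a\sigma=b$. By Step 1, the points of $P$ have infinite orbits under $M_{\{a,b\}}$. So there is $h\in M_{\{a,b\}}$ such that $Ph$ contains no point moved by $\sigma$. Take $g=h\sigma h^{-1}$.

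Finally, choose pairwise inequivalent points $c_i\in a_iM$ that are equivalent to none of the $a_j$ and $b_j$. By Step 2 we can pass from $(a_i)$ to $(c_i)$, and then to $(b_i)$, changing one entry at a time.
\end{proof}

\section{Algebraic relations}

\subsection{Finite orbits}
We keep the setting of \eqref{general}.

\begin{proposition}\label{dependence}
For $a,b\in\Omega$, one has $a\approx b$ if and only if $u_a$ and $u_b$ are dependent. Consequently, a germ of a solution of one of the given equations is dependent on at most $s$ such germs.
\end{proposition}

\begin{proof}
An algebraic relation between $u_a$ and $u_b$ persists under continuation. So it leaves only finitely many possibilities for $b\gamma$ when $a\gamma=a$. This proves one implication.

For the other, we first remove the dependence of $\approx$ on the base point. Let $u,v$ be germs of solutions at the same point. For a germ $u'$ at any point, count the germs $v'$ such that $(u',v')$ is a continuation of $(u,v)$. Let $k(u,v)$ be the supremum of these numbers. It is unchanged by simultaneous continuation and by translation of $z$. We claim that
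\begin{equation}\label{k}
k(u_a,u_b)=|bM_a|.
\end{equation}
The inequality $\geq$ is clear. Conversely, take finitely many continuations $(u',v'_j)$. We may assume that they are germs at a point outside $\Sigma$. Continue them along a path avoiding $\Sigma$ that takes $u'$ back to $u_a$. The $v_j'$ then become distinct elements of $bM_a$. This proves \eqref{k}.

Assume now $a\approx b$. Let $X_1\ni a$ and $X_2\ni b$ be the curves concerned. Let $L\subset S_1^*\times S_2^*$ be the set of all pairs $(a\gamma,b\gamma)$, where $\gamma$ is any path, closed or not, whose lifts from $a$ and $b$ avoid $Z$. This is a leaf of a holomorphic foliation, and we give it its intrinsic structure of a connected Riemann surface. The projections $p_i\colon L\to S_i^*$ are local isomorphisms.

\emph{The fibres of $p_1$ and $p_2$ have at most $s$ elements.} Let $(a',b_1),\dots,(a',b_r)$ be distinct points of $L$. Each pair $(u_{a'},u_{b_j})$ arises from $(u_a,u_b)$ by continuation and translation. So $k(u_{a'},u_{b_j})$ is finite. Carry out the construction of Section 2 for the germs $u_{a'},u_{b_1},\dots,u_{b_r}$, shifting the origin as needed. By \eqref{k} they lie in one class, so $r\leq s$ by Theorem \ref{groups}(1). Since $b\approx a$, the same argument applies to $p_2$.

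\emph{The map $p_1$ is a covering outside a finite set.} Let $q$ be a zero of $\omega_2$, with chart $w$ and $\omega_2=\dd(w^m)$. Call $x\in S_1^*$ \emph{exceptional for $q$} if $L$ contains the points $(u_x(w^m),w)$ for all small $w\ne0$. The bound on the fibres of $p_2$ shows that at most $s$ points are exceptional for $q$. Let $E$ be the finite set of all exceptional points.

Take a path $x(t)$ in $S_1^*\setminus E$ and a point $(x(0),y)\in L$. The path is a lift of a plane path $\gamma$. Lift $\gamma$ from $y$, using Lemma \ref{lift}. If this lift first met a zero $q$ at time $t$, then $x(t)$ would be exceptional for $q$. So it meets no zero, and the path $x(t)$ lifts to $L$. Hence $L'=p_1^{-1}(S_1^*\setminus E)$ is a finite covering of $S_1^*\setminus E$.

It follows that $L'$ is a compact Riemann surface $Y$ with finitely many points removed, and that $p_1$ extends to $Y$. The map $p_2$ has finite fibres, so it extends as well. Thus $(u_a,u_b)$ takes values in the image of $Y$, which is an algebraic curve in $X_1\times X_2$.

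For the last statement, apply Theorem \ref{groups}(1) to a set $\Omega$ formed from any finite number of mutually dependent germs.
\end{proof}

\subsection{New equations}
The next proposition is contained in \cite{NPT}. We derive it from the bound $s$, so that our proof of their theorem is independent of theirs.

\begin{proposition}\label{new}
An equation of general type is the pull back, under a morphism $\pi$, of a new equation of general type without non-trivial automorphisms. Solutions $u_1,u_2$ of two equations of general type are dependent if and only if the two new equations are isomorphic and, after identifying them, $\pi_1\circ u_1=\pi_2\circ u_2$.
\end{proposition}

\begin{proof}
Equip $K=\CC(X)$ and its algebraic closure $\overline K$ with the derivation dual to $\omega$. Let $G$ be the group of differential automorphisms of $\overline K$ over $\CC$, and let $K_0$ be its fixed field.

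Suppose that $r$ elements of $G$ have distinct restrictions to $K$. They define $r$ distinct morphisms from one curve $Y$ to $X$, under which $\omega$ has the same pull back $\eta$. Composing them with a solution of $(Y,\eta)$ gives $r$ distinct dependent solutions, so $r\leq s$. Thus the elements of $K$ have finite $G$-orbits, and $K$ is algebraic over $K_0$.

If $K'\subset\overline K$ is any differential subfield of transcendence degree one over $\CC$, then $\Gal(\overline K/K')\subseteq G$, and so $K_0\subseteq K'$. Hence $K_0\subseteq K$, and $K_0$ defines a new equation. It is of general type because $(X,\omega)$ is. An automorphism of it extends to an element of $G$, and is therefore trivial.

If $u_1$ and $u_2$ are dependent, then the differential fields $u_i^*\CC(X_i)$ have a common algebraic closure. So they have the same subfield $K_0$, which gives the required identification. The converse is clear.
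\end{proof}

\subsection{Special equations}
For a special equation, $\Lambda$ is discrete and $\int\omega\colon S\to\CC/\Lambda$ is a finite morphism. So the Riemann surface $R$ of a solution $u_a$ is a finite branched covering of $\CC$. The group $\Lambda$ acts on $R$, covering its action on $\CC$ by translations. The branch points lie in $\Sigma_a$, which is a finite union of cosets of $\Lambda$. Moreover, $u_a$ is algebraic over the function field of the curve $\CC/\Lambda$.

\begin{proposition}\label{special}
Pairwise independent solutions $u_1,\dots,u_n$ of special equations can be continued along one loop to any given branches.
\end{proposition}

\begin{proof}
Let $R_i$, $\Lambda_i$, $\Sigma_i$ belong to $u_i$, and take the origin outside all $\Sigma_i$. No two of the groups $\Lambda_i$ are commensurable. Otherwise both solutions would be algebraic over the function field of $\CC/(\Lambda_i\cap\Lambda_j)$. Number the solutions so that $\Lambda_n$ has the largest rank. Then $\Lambda_n\cap\Lambda_j$ has infinite index in $\Lambda_n$ for $j<n$.

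Let $H$ be the normal subgroup of loops that fix all branches of $u_1,\dots,u_{n-1}$. By induction on $n$, it suffices to show that $H$ is transitive on the branches of $u_n$. The orbits of $H$ define an intermediate covering $R_n\to R'\to\CC$, and $R'\to\CC$ is unramified outside $\Sigma_1\cup\dots\cup\Sigma_{n-1}$. There are finitely many intermediate coverings, and $\Lambda_n$ permutes them. So the set of branch points of $R'\to\CC$ is stable under a subgroup $\Lambda'$ of finite index in $\Lambda_n$. By B.\,H.~Neumann's lemma, no coset of $\Lambda'$ is contained in $\Sigma_1\cup\dots\cup\Sigma_{n-1}$. Hence $R'\to\CC$ is unramified, and $R'=\CC$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Closures and invariant measures}

An equation whose period group is not discrete is of general type.

\begin{proof}[Proof of Theorem \ref{closure}]
The displayed set is closed and contains the graph. Its points with $z\notin\bigcup\Sigma_{a_i}$ are dense in it. Let $(z,x_1,\dots,x_n)$ be such a point. The tuple $(u_1,\dots,u_n)$ continues to $z$ along some path.

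The local primitives of $\omega_i$ are open maps, and every point of $\overline{\Lambda_i}$ is an accumulation point of $\Lambda_i$. By \eqref{fibre}, every neighbourhood of $x_i$ therefore contains the values at $z$ of infinitely many branches of $u_i$. By Proposition \ref{dependence} we can choose one such branch for each $i$ so that they are pairwise independent. By Theorem \ref{main}, applied at $z$, these branches form a continuation of $(u_1,\dots,u_n)$. This determines the closure.

Each fibre of the closure over $\CC$ is a product of non-empty sets without isolated points. The identity theorem, applied in one variable at a time, gives the statement on holomorphic functions.
\end{proof}

Put $W=\prod S_i^*$. Let $W'\subseteq W$ be the set of points $\by$ for which the germs $u_{y_i}$ are pairwise independent. By Proposition \ref{new}, the complement of $W'$ is a finite union of hypersurfaces $\pi_i(y_i)=\pi_j(y_j)$. So $W'$ is open and connected, and its complement has Lebesgue measure zero.

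For small $\zeta\in\CC$, write $\by+\zeta=(u_{y_1}(\zeta),\dots,u_{y_n}(\zeta))$. We call a measure \emph{invariant} if it is preserved by these locally defined maps.

\begin{proposition}\label{measures}
If all $\Lambda_i$ are dense, then every locally finite invariant measure $\nu$ on $W'$ is a multiple of the product of the area measures $|\omega_i|^2$.
\end{proposition}

\begin{proof}
Let $U\subset W'$ be a polydisc in the local coordinates $\int\omega_i$. Take $\bx\in U$ and $\lambda\in\prod\Lambda_i$ such that the translate $\bx+\lambda$ lies in $U$. By \eqref{fibre} and Theorem \ref{main}, there is a loop $\gamma$ with $\bx\gamma=\bx+\lambda$.

Near $\bx$, the map $\by\mapsto\by\gamma$ is a finite composition of maps $\by\mapsto\by+\zeta$. So it preserves $\nu$. It is also a translation in our coordinates, hence it is translation by $\lambda$. Thus $\nu|_U$ is invariant under a dense group of translations, wherever they are defined. It is therefore a multiple of Lebesgue measure. The factor does not depend on $U$, as $W'$ is connected.
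\end{proof}

\section{Equidistribution}

We prove Theorem \ref{equi}. Brownian motion on the leaves of a foliation goes back to Garnett \cite{Ga}. Step 1 below adapts the entropy method of Kaimanovich \cite{Ka}. Step 2 follows the idea, used by McQuillan \cite{Mc} for Nevanlinna currents, that a limit of a transcendental curve intersects algebraic curves non-negatively.

Almost surely, a planar Brownian motion avoids a given countable set at all positive times. So $\bx_t=(u_1(B_t),\dots,u_n(B_t))$ is a well defined Markov process on $W'$. Let $\nu_T$ be the average of the laws of $\bx_t$ over $t\in[0,T]$. We first show that $\nu_T\to\mu$ weakly.

Choose a closed disc around $0$ near which all $u_i$ are holomorphic. Run $B$ until it hits the circle of a suitably distributed independent random radius. This takes finite expected time, and leaves $B$ uniformly distributed on the disc. By the strong Markov property, restarting the clock at that moment changes $\nu_T$ by $O(1/T)$. So we may assume that $B_0$ is uniform on the disc.

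For a fixed path $\gamma$, the map $y\mapsto y\gamma$ is injective where it is defined, and is locally a translation. It therefore preserves area. Consequently each coordinate of $\bx_t$ has a density with respect to area that is bounded uniformly in $t$. Let $\nu$ be a weak limit point of $\nu_T$ on the compact space $\prod X_i$. Its marginals have bounded densities, so $\nu(W)=1$.

\medskip
\noindent\emph{Step 1. The measure $\nu$ is invariant.}
Let $\widetilde X_i\to X_i$ be the covering with group $H_1(X_i,\ZZ)$, and let $g_i$ be the genus of $X_i$. Let $\Phi_i\colon\widetilde X_i\to\CC^{g_i}$ be a primitive of a basis of the holomorphic forms. Lift the process to $\prod\widetilde X_i$. It stays on one leaf $\widetilde L$, on which $z$ is a single-valued local coordinate. Let $p_t$ be its density with respect to the area $\dd A$ of $\widetilde L$, and put
\[
H_t=-\int p_t\log p_t\,\dd A .
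\]
As before $\sup p_t\le\sup p_0$, so $H_t$ is bounded below.

We claim that $H_t=O(\log(2+t))$. Cover $\widetilde X_i$ by the translates of a compact set. On these translates the primitive of $\omega_i$ is boundedly many to one, and its image has bounded area. Hence the part of $\widetilde L$ in any product of translates has bounded area. The periods of $\Phi_i$ form a lattice of rank $2g_i$. So the function $\rho=\prod_i(1+|\Phi_i|)^{-2g_i-1}$ is integrable on $\widetilde L$, and Jensen's inequality gives
\[
H_t\le\log\int\rho\,\dd A+\sum_i(2g_i+1)\,\EE\log(1+|\Phi_i|),
\]
where the expectations are taken at time $t$. The function $|\dd\Phi_i/\omega_i|^2$ on $X_i$ is integrable with respect to $|\omega_i|^2$. By It\^o's formula and the bound on the densities, $\EE|\Phi_i|^2=O(1+t)$. The claim follows.

Let $\gamma$ be an independent Brownian path of duration one, started at $0$. A superscript $\gamma$ denotes the image under $\by\mapsto\by\gamma$. Then $p_{t+1}=\EE\,p_t^\gamma$, and almost every $p_t^\gamma$ has entropy $H_t$. By Pinsker's inequality,
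\[
\tfrac12\,\EE\|p_t^\gamma-p_{t+1}\|_1^2\ \le\ \EE\int p_t^\gamma\log\frac{p_t^\gamma}{p_{t+1}}\,\dd A\ =\ H_{t+1}-H_t .
\]
The integral of the right hand side over $[0,T]$ is $O(\log T)$. Hence $\EE\|\nu_T^\gamma-\nu_T\|\to0$, for the total variation norm.

Let $\varphi$ be continuous with compact support in $W$. Let $\varepsilon$ be small compared with the distance from this support to the zeros. On the event $\sup|\gamma|<\varepsilon$ we have $\varphi(\by\gamma)=\varphi(\by+\gamma(1))$. On this event $\gamma(1)$ has a positive density in the disc of radius $\varepsilon$. Passing to the limit, we find
\[
\int\varphi(\by+\zeta)\,\dd\nu=\int\varphi\,\dd\nu
\]
for almost all $|\zeta|<\varepsilon$, and then for all of them by continuity.

\medskip
\noindent\emph{Step 2. One has $\nu(W')=1$.}
Project to two coordinates, and then to their new quotients. In view of the description of $W\setminus W'$, it suffices to treat two distinct solutions of one new equation $(X,\omega)$. The form $\omega$ is again holomorphic with dense periods, so $X$ has genus $g\geq2$.

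Let $\Delta\subset X\times X$ be the diagonal and $\mu_\Delta$ the normalized area on it. An invariant measure on $\Delta\cap W$ is locally invariant under all translations, so it is a multiple of $\mu_\Delta$. By Step 1 and Proposition \ref{measures},
\[
\nu=(1-\alpha)\mu+\alpha\mu_\Delta\quad\text{for some }\alpha\in[0,1].
\]

Give $\mathcal O(\Delta)$ a smooth hermitian metric for which the canonical section $\sigma$ has norm at most one. Let $\theta$ be its Chern form, and put $V=-\log\|\sigma\|^2\geq0$. Off $\Delta$ we have $i\partial\bar\partial V=2\pi\theta$. Define a continuous function $F$ on $W$ by requiring that $2\pi\theta$ restricts to $F\,\dd A$ on the leaves. Off $\Delta$, the function $F$ is half the leafwise Laplacian of $V$. Since $\theta$ is smooth, $|F(x,y)|\le h(x)+h(y)$, where $h\,|\omega|^2$ is a smooth area form on $X$. In particular $h$ is integrable.

By It\^o's formula, $V(\bx_t)-V(\bx_0)-\int_0^tF(\bx_r)\,\dd r$ is a local martingale. On $[0,T]$ it is bounded below by an integrable random variable, so it is a supermartingale. As $V\geq0$, this gives
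\[
T\int F\,\dd\nu_T\ \geq\ -\EE\,V(\bx_0)\ >\ -\infty .
\]
The marginals of the $\nu_T$ have uniformly bounded densities, so $F$ is uniformly integrable with respect to these measures. We conclude that $\int F\,\dd\nu\geq0$.

Let $\eta$ be the difference of the two pull backs of $\omega$ to $X\times X$. It is closed, it defines the foliation, and it vanishes on $\Delta$. Up to positive factors, $\int F\,\dd\mu$ and $\int F\,\dd\mu_\Delta$ are equal to
\[
\int_{X\times X}\theta\wedge i\eta\wedge\bar\eta=\int_\Delta i\eta\wedge\bar\eta=0
\qquad\text{and}\qquad
\int_\Delta\theta=2-2g<0,
\]
respectively. Hence $\alpha=0$.

\medskip
Steps 1 and 2 and Proposition \ref{measures} show that $\nu_T\to\mu$, for every starting point in $W'$.

\medskip
\noindent\emph{Step 3. Convergence in probability.}
We return to the process started at a fixed point, and assume $\int f\,\dd\mu=0$. Let $P_rf(\by)$ be the expected value of $f$ at time $r$ for the process started at $\by$. Put $f_R=\frac1R\int_0^RP_rf\,\dd r$. By dominated convergence, $f_R$ is continuous on $W$. It is bounded by $\sup|f|$, and we have just shown that $f_R\to0$ pointwise on $W'$.

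By the Markov property, the bounded variables $f(\bx_{t+r})-P_rf(\bx_t)$ are orthogonal for values of $t$ more than $r$ apart. So their average over $t\in[0,T]$ tends to $0$ in $L^2$. Averaging over $r\in[0,R]$, we obtain
\[
\limsup_{T\to\infty}\ \EE\,\Big|\frac1T\int_0^Tf(\bx_t)\,\dd t\Big|
\ \le\ \lim_{T\to\infty}\int|f_R|\,\dd\nu_T\ =\ \int|f_R|\,\dd\mu .
\]
The right hand side tends to $0$ as $R\to\infty$. This proves Theorem \ref{equi}.\qed

\end{document}
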